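\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dd}{{\rm d}}
\newcommand{\DD}{{\rm D}}
\newcommand{\e}[1]{\,{\rm e}^{#1}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\sN}{{\mathsf N}}
\newcommand{\sH}{{\mathsf H}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\sC}{{\mathsf C}}

\begin{document}

\title{Virial expansions \& nonconcatenated ring polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small
{\bf Abstract.}
The virial series of a solution of ring polymers that are forbidden to be linked is shown to converge. The proof rests on a cluster expansion for interactions of unbounded order and range. For Gaussian rings, convergence holds up to a fixed fraction of the overlap concentration, whatever the length of the rings. It is also proved that the constraint between long Gaussian rings generates a full excluded volume interaction at every activity, as predicted by des Cloizeaux.
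}

\vspace{1mm}
\noindent
{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 82B05, 82D60, 60J65, 57K10.}
\end{quote}

\section{Introduction}

Ring polymers that are unlinked when they are synthesized remain unlinked. This constraint acts as a repulsion even between rings of zero thickness, and it gives a positive second virial coefficient to a solution whose linear chains would be ideal. Its study goes back to Edwards \cite{Edw} and to Frank-Kamenetskii, Lukashin and Vologodskii \cite{FLV}. The coefficient has since been computed numerically in many models; see \cite{HTD,INY} and the review \cite{MMO}. Two basic questions seem to have no mathematical answer so far. The first is whether the virial series converges. The second is the prediction of des Cloizeaux \cite{Clo} that, for long flexible rings, the topological constraint acts as a local excluded volume. Heuristic arguments for it can also be found in \cite{Gro}.

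Cluster expansions are well understood for pair interactions \cite{Rue,KP,Uel}. The known results for many-body interactions assume a finite range or some summability of the potentials; see \cite{PS,Neu} and the references in the latter. Nonconcatenation is a hard constraint of unbounded order and range, because a Brunnian link may have any number of components while all its proper sublinks are trivial. Grouping nearby rings into clusters does not give a pair interaction either, since three distant clusters can form Borromean rings. The closest earlier work is that of Szlach\'anyi and Vecserny\'es \cite{SV}, who treat the many-body linking of flux lines in lattice gauge theories with a finite group. The relevant geometry was developed for entanglement percolation by Atapour and Madras \cite{AM} and by Grimmett and Holroyd \cite{GH}.

We answer the first question, and the second for the constraint between different rings. Theorem \ref{thmclexp} is a convergence criterion for general many-body weights. Theorem \ref{thmtop} applies it to any weight of modulus at most one that factorizes over split links. It gives convergent Mayer and virial series and exponential decay of correlations. The law of a single ring is subject only to a moment condition, so the rings may be self-avoiding, stiff or unknotted.

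Section \ref{secappl} contains the applications. For Gaussian polygons with $n$ bonds of unit length, the virial series converges up to a density of order $n^{-3/2}$. As $n\to\infty$, a hard core of any diameter $o(\sqrt n)$ between the rings has no effect on the pressure, because the constraint already forbids contacts. The converse fails: no such hard core accounts for the whole second virial coefficient. We do not address the other half of the prediction in \cite{Clo}, which is the swelling of a single unknotted ring.

\section{Cluster expansion}
\label{secclexp}

Let $\nu$ be a positive $\sigma$-finite measure on a space $\Omega$. A {\it family} is a finite sequence of elements of $\Omega$. Subsets and unions of families refer to their index sets, and different families have disjoint index sets unless one is said to be taken from the other. For a function $a$ on $\Omega$ we set $a(X)=\sum_{\omega\in X}a(\omega)$. We write
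$$
\int\DD\nu(X)\,f(X)=\sum_{m\geq0}\frac1{m!}\int\dd\nu(\omega_1)\dots\int\dd\nu(\omega_m)\,f(\omega_1,\dots,\omega_m).
$$
For nonnegative or integrable $f$, symmetric in each argument, we have
\begin{equation}
\label{split}
\int\DD\nu(X)\sum_{X_1\sqcup X_2=X}f(X_1,X_2)=\int\DD\nu(X_1)\int\DD\nu(X_2)\,f(X_1,X_2).
\end{equation}

A {\it weight} is a complex measurable symmetric function $W$ of families, with $W(\emptyset)=1$ and $|W|\leq1$. When $\nu$ is finite we set
$$
Z(F)=\int\DD\nu(T)\,z^{|T|}\,W(F\cup T),\qquad Z=Z(\emptyset).
$$
Two combinatorial functions $\varphi$ and $\psi$ are determined recursively by
\begin{equation}
\label{defpsi}
W(X)=\sum_{\{X_1,\dots,X_k\}}\prod_{i=1}^k\varphi(X_i),\qquad
W(F\cup T)=\sum_{X\subset T}\psi(F;X)\,W(T\setminus X).
\end{equation}
The first sum is over partitions of $X$ into nonempty parts, and $\varphi(\emptyset)=0$. Notice that $\psi(\emptyset;X)=\one_{X=\emptyset}$ and $\psi(\omega;X)=\varphi(\omega\cup X)$.

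We call $G\subset S$ a {\it factor} of $S$ if
$$
W(S')=W(S'\cap G)\,W(S'\setminus G)\quad\text{for all }S'\subset S.
$$
We say that $Y$ is {\it tied} to $F$ if $Y$ contains no nonempty factor of $F\cup Y$.

\begin{theorem}[Cluster expansion]
\label{thmclexp}
Let $a\geq0$ be a measurable function on $\Omega$ such that every family $F$ satisfies
\begin{equation}
\label{crit}
\int\DD\nu(Y)\,\one_{\{Y\text{ tied to }F\}}\,3^{|Y|}\e{a(Y)}\leq\e{a(F)}.
\end{equation}
Then $\psi(F;X)$ vanishes unless $X$ is tied to $F$, and
\begin{equation}
\label{bound}
\int\DD\nu(X)\,|\psi(F;X)|\leq\e{a(F)}.
\end{equation}
If moreover $\int\e{a}\,\dd\nu<\infty$ and $|z|\leq1$, we have the absolutely convergent expansions
\begin{equation}
\label{expansions}
Z=\exp\int\DD\nu(X)\,z^{|X|}\varphi(X),\qquad
\frac{Z(F)}Z=\int\DD\nu(X)\,z^{|X|}\psi(F;X).
\end{equation}
\end{theorem}

The proof uses a recursion of Mayer--Montroll type \cite{MM}, written in the algebraic formalism of \cite[Chapter 4]{Rue}. It is solved by induction on truncated sums, as is done for pair interactions in \cite{Uel}. All of $F$ must be removed in one step, because a single element of $F$ may affect arbitrarily many others. Later sections need only the statement.

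\begin{proof}
Factors have the following properties.
\begin{itemize}
\item[(i)] If $G$ is a factor of $S$, so is $S\setminus G$, and $G\cap S'$ is a factor of $S'$ for all $S'\subset S$.
\item[(ii)] If $G$ is a factor of $S$ and $H$ is a factor of $G$, then $H$ is a factor of $S$.
\item[(iii)] Intersections and unions of factors of $S$ are factors of $S$.
\item[(iv)] If $Y$ is tied to $F$, and $Y'$ is tied to a subfamily of $F\cup Y$, then $Y\cup Y'$ is tied to $F$.
\end{itemize}
Property (i) is immediate. For (ii), both $W(S')$ and $W(S'\cap H)W(S'\setminus H)$ are equal to $W(S'\cap H)W(S'\cap G\setminus H)W(S'\setminus G)$. Property (iii) follows from the first two. For (iv), let $G\subset Y\cup Y'$ be a factor of $F\cup Y\cup Y'$. Restricting it as in (i) shows that $G\cap Y$ and $G\cap Y'$ are empty.

Let $\chi_K(U)$ be 1 if $K$ is a factor of $K\cup U$, and 0 otherwise. Given $F$ and $T$, there is exactly one $Y\subset T$ that is tied to $F$ and satisfies $\chi_{F\cup Y}(T\setminus Y)=1$. Indeed, by (iii) there is a largest factor $T'$ of $F\cup T$ contained in $T$, and $T\setminus T'$ is tied to $F$ by (ii). Conversely, any $Y$ with the two properties has $T\setminus Y\subset T'$ by maximality, and $T'\cap Y=\emptyset$ by (i). It follows that
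\begin{equation}
\label{step1}
W(F\cup T)=\sum_{\substack{Y\subset T\\ Y\text{ tied to }F}}W(F\cup Y)\,\chi_{F\cup Y}(T\setminus Y)\,W(T\setminus Y).
\end{equation}

We expand the indicator by inclusion-exclusion:
$$
\chi_K(U)=\sum_{Y'\subset U}h(K;Y'),\qquad h(K;Y')=\sum_{U\subset Y'}(-1)^{|Y'\setminus U|}\chi_K(U).
$$
Then $|h(K;Y')|\leq2^{|Y'|}$. We claim that $h(K;Y')=0$ unless $Y'$ is tied to $K$. Suppose that $G\subset Y'$ is a nonempty factor of $K\cup Y'$, and let $U\subset Y'$. By (i), $K\cup(U\setminus G)$ is a factor of $K\cup U$. Hence $\chi_K(U)=\chi_K(U\setminus G)$ by (i) and (ii), and the alternating sum vanishes.

Let $\kappa(F;Y,Y')=\one_{\{Y\text{ tied to }F\}}W(F\cup Y)\,h(F\cup Y;Y')$. By (iv),
\begin{equation}
\label{kappa}
|\kappa(F;Y,Y')|\leq2^{|Y'|}\,\one_{\{Y\cup Y'\text{ tied to }F\}}.
\end{equation}
Equation \eqref{step1} says that $W(F\cup T)$ is the sum of $\kappa(F;Y,Y')W(T\setminus Y)$ over disjoint $Y,Y'\subset T$. We expand $W(T\setminus Y)$ by the second equation of \eqref{defpsi}, with $Y'$ in place of $F$. Since that equation determines $\psi$, we obtain
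\begin{equation}
\label{recursion}
\psi(F;X)=\sum_{Y\sqcup Y'\sqcup X'=X}\kappa(F;Y,Y')\,\psi(Y';X').
\end{equation}
In a nonzero term, either $Y'=X'=\emptyset$ or $|X'|<|X|$. Induction on $|X|$ and (iv) show that $\psi(F;X)=0$ unless $X$ is tied to $F$.

Let $I_N(F)$ be the left side of \eqref{bound} restricted to $|X|\leq N$, with $I_{-1}=0$. Assume that $I_{N-1}(F)\leq\e{a(F)}$ for all $F$. We insert \eqref{recursion} in $I_N(F)$ and use \eqref{split}. The integral over $X'$ is at most 1 if $Y'=\emptyset$, and at most $I_{N-1}(Y')$ otherwise. In both cases it is at most $\e{a(Y')}$. Then \eqref{kappa} and \eqref{crit} give
$$
I_N(F)\leq\int\DD\nu(V)\,\one_{\{V\text{ tied to }F\}}\sum_{Y'\subset V}2^{|Y'|}\e{a(Y')}\leq\e{a(F)}.
$$
This proves \eqref{bound}. Taking for $F$ a single element, we get $\int\DD\nu\,|\varphi|\leq\int\e{a}\,\dd\nu$. When this is finite, we can multiply \eqref{defpsi} by powers of $z$ and integrate with the help of \eqref{split}. The result is \eqref{expansions}.
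\end{proof}

\section{Topological interactions}
\label{sectop}

A {\it ring} is a closed polygon $\omega:[0,1]\to\bbR^3$, and $\omega(0)$ is its {\it root}. Let $P$ be a probability measure on rings rooted at the origin. Let $\mu$ be the image of $\dd x\otimes P$ under $(x,\omega)\mapsto x+\omega$. For a cube $\Lambda$, let $\mu_\Lambda$ be the restriction of $\mu$ to rings rooted in $\Lambda$, and set
$$
Z_\Lambda(F)=\int\DD\mu_\Lambda(T)\,z^{|T|}\,W(F\cup T),\qquad Z_\Lambda=Z_\Lambda(\emptyset).
$$

Fix a length $R>0$. A weight $W$ is {\it topological} if it is translation invariant, it is equal to 1 on single rings, and
$$
W(F\cup G)=W(F)\,W(G)
$$
whenever $F$ lies inside and $G$ outside a polyhedral sphere whose distance to all these rings exceeds $R$. Repulsive pair potentials of range $R$ can therefore be included in $W$.

The {\it cell} of $u\in\bbZ^3$ is the cube $R(u+[-\frac12,\frac12]^3)$. Let $C(F)$ be the set of sites whose cells are at distance at most $R$ from some ring of $F$. We measure the size of a ring by
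$$
s(\omega)=\max_{x\in\bbR^3}|C(x+\omega)|,\qquad\text{and we set}\qquad M=\int\dd P(\omega)\e{42s(\omega)}.
$$

\begin{theorem}[Mayer and virial series]
\label{thmtop}
Let $W$ be topological and $M<\infty$. Put $z_0=(5MR^3)^{-1}$ and $\rho_0=z_0/(4M)$. For complex $|z|\leq z_0$, the partition function $Z_\Lambda$ does not vanish, and the following holds as $\Lambda\nearrow\bbR^3$.
\begin{itemize}
\item[(a)] The pressure $p(z)=\lim|\Lambda|^{-1}\log Z_\Lambda$ exists. It is equal to $\sum_{m\geq1}b_mz^m$, where $b_1=1$ and
\begin{equation}
\label{mayer}
\sum_{m\geq1}m\,|b_m|\,z_0^{m-1}\leq M.
\end{equation}
\item[(b)] In terms of the density $\rho=zp'(z)$, the virial series $p=\rho+\sum_{m\geq2}B_m\rho^m$ converges for $|\rho|<\rho_0$, and $|B_m|\leq3\rho_0^{1-m}$.
\item[(c)] The correlation functions $g(F)=\lim Z_\Lambda(F)/Z_\Lambda$ exist. They satisfy $|g(F)|\leq\e{20s(F)}$ and
$$
|z|\int\dd\mu(\omega')\,\bigl|g(\omega,\omega')-g(\omega)g(\omega')\bigr|\e{\|\omega(0)-\omega'(0)\|_\infty/(4R)}\leq\e{21s(\omega)}.
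$$
\end{itemize}
\end{theorem}

We make no attempt to optimize the constants. Two sites of $\bbZ^3$ are {\it neighbors} if their $\ell^\infty$ distance is 1, and connectedness refers to this relation. The geometric input is that tied rings can be joined to $F$ at a cost proportional to their size. For one entangled cluster of lattice bonds, a statement of this kind is due to \cite{AM}. We need it with many roots, and we derive it from the star-shaped spheres of \cite{GH}.

\begin{lemma}
\label{lemhull}
Let $Y$ be tied to $F$, and let $U=C(F\cup Y)$. There is a set $D\supset U$ with $|D|\leq4|U|$, each of whose connected components meets $C(F)$.
\end{lemma}

\begin{proof}
Fix $o\in U$. A path from $o$ is {\it admissible} if each step is of one of two kinds. A step of the first kind goes to a neighbor that belongs to $U$. A step of the second kind moves one coordinate one unit closer to the same coordinate of $o$. Let $A$ be the set of sites reached by admissible paths. It is contained in the smallest box that contains $U$.

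We check that $A$ meets $C(F)$. Let $Q=\bigcup_{u\in A}R(u+[-\frac34,\frac34]^3)$. Because of the steps of the second kind, $Q$ is a finite union of boxes that all contain $Ro$ in their interior. Radial projection from $Ro$ then shows that $\partial Q$ is a polyhedral sphere. The cells of $A$ lie in the interior of $Q$. A site of $U\setminus A$ has no neighbor in $A$, so its cell is disjoint from $Q$. The closed $R$-neighborhood of a ring $\omega\in F\cup Y$ is connected and is covered by cells of $U$. It therefore avoids $\partial Q$, and it lies inside if and only if $C(\omega)$ meets $A$. The rings inside form a factor of $F\cup Y$, which is not empty since $o\in A$. As $Y$ is tied to $F$, one of these rings belongs to $F$.

We now enlarge $D=C(F)$ in stages, keeping the inequality $|D|\leq4|D\cap U|$. If there is a site $o\in U\setminus D$, take a shortest admissible path from $o$ to $D$ and discard its last site. What remains is self-avoiding, disjoint from $D$, and adjacent to $D$. Say it has $k$ steps of the first kind and $l$ other steps. The former increase the $\ell^1$ distance to $o$ by at most 3, and the latter decrease it by 1. Thus $l\leq3k$. The path has at most $1+4k$ sites, of which at least $1+k$ are in $U$. We add it to $D$ and repeat until $D\supset U$.
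\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtop}]
We verify \eqref{crit} for $\dd\nu=z_0\e{2s}\,\dd\mu$ and $a=20s$. Let $\mathcal D$ be the collection of finite sets $D\supset C(F)$ all of whose components meet $C(F)$. Consider site percolation with density $\frac1{27}$. The events that $D$ is open and all its outer neighbors are closed are disjoint for different $D\in\mathcal D$. Each has probability at least $27^{-|D|}(\frac{26}{27})^{26|D|}\geq\e{-4.3|D|}$. Hence $\sum_{D\in\mathcal D}\e{-4.3|D|}\leq1$.

Lemma \ref{lemhull} implies
$$
\one_{\{Y\text{ tied to }F\}}\leq\sum_{D\in\mathcal D}\e{-5|D|+20s(F)+20s(Y)}\,\one_{\{\text{all roots of }Y\text{ lie in cells of }D\}}.
$$
The left side of \eqref{crit} is therefore at most
$$
\e{20s(F)}\sum_{D\in\mathcal D}\e{-5|D|}\exp\bigl(3z_0R^3M|D|\bigr)=\e{20s(F)}\sum_{D\in\mathcal D}\e{-4.4|D|}\leq\e{a(F)}.
$$
The criterion holds all the more for $z_0\mu_\Lambda$. So $Z_\Lambda$ and $Z_\Lambda(F)/Z_\Lambda$ have the expansions \eqref{expansions} when $|z|\leq z_0$.

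(a) Let
$$
b_m=\frac1{m!}\int\dd P(\omega_1)\int\dd\mu(\omega_2)\dots\int\dd\mu(\omega_m)\,\varphi(\omega_1,\dots,\omega_m).
$$
Integrating \eqref{bound} with $F=\omega_1$ gives \eqref{mayer}. The expansion of $|\Lambda|^{-1}\log Z_\Lambda$ has the same integrands, multiplied by the fraction of points $x\in\Lambda$ for which all $x+\omega_i(0)$ lie in $\Lambda$. This fraction tends to 1, and dominated convergence applies.

(b) By \eqref{mayer}, $|p'(z)-1|\leq\frac12$ in the disc $|z|\leq2\rho_0$. Then $zp'(z)$ has a single zero in this disc, and modulus at least $\rho_0$ on its boundary. By Rouch\'e's theorem, the equation $zp'(z)=\rho$ has a unique and simple root $z(\rho)$ there for each $|\rho|<\rho_0$. The function $p(z(\rho))$ is analytic and bounded by $3\rho_0$, and we conclude by Cauchy's estimate.

(c) Dominated convergence gives $g(F)=\int\DD\mu(X)z^{|X|}\psi(F;X)$, so the first bound follows from \eqref{bound}. Next we sort the partitions in \eqref{defpsi} according to whether $\omega$ and $\omega'$ are in the same part. This gives
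$$
g(\omega,\omega')-g(\omega)g(\omega')=\int\DD\mu(X)\,z^{|X|}\,\psi(\omega;\omega'\cup X).
$$
The integrand vanishes unless $V=\omega'\cup X$ is tied to $\omega$. The set $D$ of Lemma \ref{lemhull} is then connected, because $C(\omega)$ is. It follows that $\|\omega(0)-\omega'(0)\|_\infty\leq R|D|\leq4R(s(\omega)+s(V))$. There are $|V|\leq\e{s(V)}$ choices of $\omega'$ in $V$. The quantity in (c) is thus at most $\e{s(\omega)}\int\DD\nu(V)|\psi(\omega;V)|\leq\e{21s(\omega)}$.
\end{proof}

\section{Applications}
\label{secappl}

We first treat rings of a given length, and then the limit of long ideal rings. The limit requires a property of linking numbers, which is proved last.

\subsection{Nonconcatenated rings}

Here are three constraints on a family of pairwise disjoint loops. Each implies the next.
\begin{itemize}
\item[($\sN$)] {\it Nonconcatenation.} The loops lie in the interiors of pairwise disjoint polyhedral balls, one in each ball.
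\item[($\sH$)] {\it Homotopic triviality} \cite{Mil}. The loops can be shrunk to points in such a way that different loops never meet. A loop may cross itself.
\item[($\sL$)] {\it Zero linking numbers.} We have $\lk(\omega,\omega')=0$ for all pairs of loops.
\end{itemize}
For unknotted rings, ($\sN$) means that the link is trivial. Constraint ($\sL$) is its usual two-body approximation. For $\sC\in\{\sN,\sH,\sL\}$ and $r\geq0$, let $W^{\sC,r}$ be 1 if all distances between different loops exceed $r$ and ($\sC$) holds, and 0 otherwise. These conditions are open in the uniform topology. They pass to subfamilies, so that
\begin{equation}
\label{submult}
W^{\sC,r}(F\cup G)\leq W^{\sC,r}(F)\,W^{\sC,r}(G).
\end{equation}

Equality holds if $F$ and $G$ are families of rings at distance more than $r$ from each other, with $F$ inside and $G$ outside a polyhedral sphere. Indeed, the sphere bounds a polyhedral ball by Alexander's theorem \cite{Moi}. By the disc theorem \cite{RS}, any two orientation preserving piecewise linear embeddings of this ball in the connected manifold $\bbR^3\setminus G$ are ambient isotopic. So $F\cup G$ is ambient isotopic to $(x+F)\cup G$ for all large $x$. The three constraints are isotopy invariant, and they hold for a sufficiently distant union when they hold for both parts.

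The weights $W^{\sC,r}$ are thus topological for $R\geq r$. A ball of radius $2R$ meets at most $6^3$ cells, so a ring of length $L$ has $s(\omega)\leq216(1+L/R)$. We conclude that {\it Theorem \ref{thmtop} applies to nonconcatenated rings as soon as the length of a ring has a finite exponential moment}. This includes every law on polygons of fixed length, and Gaussian polygons of a given knot type.

\subsection{Long ideal rings}

Let $\beta$ be the standard Brownian bridge in $\bbR^3$, with $\beta(0)=\beta(1)=0$. For $n\geq3$, let $\beta_n$ be the linear interpolation of $\beta$ between the times $i/n$, and take for $P$ its law. This is the Gaussian polygon with $n$ bonds, with no condition on its knot type. The unit of length is of the order of the radius of gyration, so the overlap concentration is of order 1.

We write $p_n^{\sC,r}$ and $B_{m,n}^{\sC,r}$ for the pressure and the virial coefficients with weight $W^{\sC,r}$. The notations $p_\infty^\sC$ and $B_{m,\infty}^\sC$ refer to Brownian loops with weight $W^{\sC,0}$. Independent polygons are almost surely disjoint, whereas independent Brownian loops intersect with positive probability. The model with $r=0$ therefore has no excluded volume for finite $n$, but the Brownian model has one. The second virial coefficient of this excluded volume alone is
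$$
B^{\rm ex}=\frac12\int\dd x\;\bbP\bigl(\beta\cap(x+\beta')\neq\emptyset\bigr),
$$
where $\beta'$ is an independent copy of $\beta$, and loops are identified with their ranges.

\begin{theorem}[Topological excluded volume]
\label{thmideal}
Let $\sC\in\{\sN,\sH,\sL\}$, and let $r_n\in[0,1]$ tend to $0$.
\begin{itemize}
\item[(a)] The conclusions of Theorem \ref{thmtop} hold with constants $R,M,z_0,\rho_0$ that are independent of $n$ and of $r\in[0,1]$.
\item[(b)] The pressures $p_n^{\sC,r}(z)$ exist for all $z>0$. For all $z>0$ and $m\geq2$,
$$
p_n^{\sC,r_n}(z)-p_n^{\sC,0}(z)\to0,\qquad B_{m,n}^{\sC,r_n}-B_{m,n}^{\sC,0}\to0\qquad(n\to\infty).
$$
\item[(c)] For $\sC\in\{\sH,\sL\}$, the pressure $p_\infty^\sC(z)$ exists and is the limit of $p_n^{\sC,r_n}(z)$ for all $z>0$. Its virial series converges for $|\rho|<\rho_0$, and $B_{m,n}^{\sC,r_n}\to B_{m,\infty}^\sC$ for all $m$.
\item[(d)] We have
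$$
0<B^{\rm ex}<B_{2,\infty}^\sL\leq\liminf_{n\to\infty}B_{2,n}^{\sN,0}\leq\limsup_{n\to\infty}B_{2,n}^{\sN,0}<\infty.
$$
Rings with the hard core $r_n$ and no topological constraint have $\limsup B_2\leq B^{\rm ex}$.
\end{itemize}
\end{theorem}

In units of the bond length, the second virial coefficient of nonconcatenated rings is thus of exact order $n^{3/2}$, and $|B_m|\leq({\rm const}\cdot n^{3/2})^{m-1}$. We do not prove (c) for $\sC=\sN$; it would require control of the way a polygon clasps itself near the double points of $\beta$. The excluded volume has its origin in the following fact.

\begin{proposition}[Contact implies linking]
\label{proplink}
Let $x\neq x'$. Put $\gamma=x+\beta$ and $\gamma'=x'+\beta'$, and let $\gamma_n,\gamma_n'$ be the corresponding polygons. Then
$$
\lim_{n\to\infty}\bbP\bigl(\gamma\cap\gamma'\neq\emptyset,\ \lk(\gamma_n,\gamma_n')=0\bigr)=0.
$$
\end{proposition}

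\begin{proof}[Proof of Theorem \ref{thmideal}]
(a) Let $w$ be the modulus of continuity of $\beta$. The modulus of $\beta_n$ at $t$ is at most $3w(t)$. For $t\geq1/n$ this holds because it is at most $w(t+2/n)$. For $t<1/n$ it holds because $\beta_n$ has Lipschitz constant at most $nw(1/n)\leq2w(t)/t$. If $w(1/k)\leq R/3$, the $R$-neighborhood of $\beta_n$ is then covered by $k$ balls of radius $2R$. The Gaussian maximal inequality gives
$$
\bbP\bigl(s(\beta_n)>216k\bigr)\leq\bbP\bigl(w(1/k)>R/3\bigr)\leq c_1k\e{-c_2R^2k}
$$
with absolute constants $c_1,c_2>0$. For a fixed large $R\geq1$, the moment $\bbE\e{42s(\beta_n)}$ is bounded uniformly in $n$. The proof of Theorem \ref{thmtop} uses $M$ only as an upper bound for this moment.

(b), (c) Take finitely many independent Brownian loops with distinct roots, and their polygons. If the loops are pairwise disjoint, then for large $n$ the polygons are at distances more than $r_n$, and the linear homotopy from polygons to loops keeps different loops apart. The weights $W^{\sC,r_n}$ and $W^{\sC,0}$ of the polygons then agree. For $\sC\in\{\sH,\sL\}$ they also agree with the weight $W^{\sC,0}$ of the loops. On the event that two of the loops meet, the weight of the loops is 0, and the weights of the polygons tend to 0 in probability by Proposition \ref{proplink}. By dominated convergence, for fixed $\Lambda$ and $z>0$,
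\begin{equation}
\label{finitevol}
Z_{\Lambda,n}^{\sC,r_n}-Z_{\Lambda,n}^{\sC,0}\to0,\qquad\text{and}\qquad Z_{\Lambda,n}^{\sC,r_n}\to Z_{\Lambda,\infty}^\sC\quad\text{if }\sC\in\{\sH,\sL\}.
\end{equation}
The same holds for the logarithms, since all these numbers are at least 1.

Next we bound finite size effects uniformly in $n$ and $r$. Let $\Lambda$ have side $\ell$. Let $\tilde Z_\Lambda$ be the partition function of the rings that stay in $\Lambda$, at distance at least 1 from its boundary. The other rings rooted in $\Lambda$ have $\mu$-measure at most $c_3\ell^2$, where $c_3=6(1+\bbE\max|\beta|)$. So $Z_\Lambda\leq\tilde Z_\Lambda\e{c_3z\ell^2}$ by \eqref{submult}. If the cube $\Lambda'$ is made of $k^3$ translates of $\Lambda$, then \eqref{submult} and its case of equality give
$$
\tilde Z_\Lambda^{\,k^3}\leq Z_{\Lambda'}\leq Z_\Lambda^{\,k^3}.
$$
As $Z_{\Lambda'}$ increases with $\Lambda'$, every limit point of $|\Lambda'|^{-1}\log Z_{\Lambda'}$ is within $c_3z/\ell$ of $\ell^{-3}\log Z_\Lambda$. This holds for all $\ell$, so the pressure exists and
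$$
\bigl|p_n^{\sC,r}(z)-\ell^{-3}\log Z_{\Lambda,n}^{\sC,r}\bigr|\leq c_3z/\ell.
$$
We let $n\to\infty$, using \eqref{finitevol}, and then $\ell\to\infty$. This proves the claims about pressures, including the existence of $p_\infty^\sC$.

By (a), the pressures are analytic and uniformly bounded in $|z|<z_0$. Vitali's theorem transfers the limits to the coefficients $b_m$. These are bounded in $n$, and $B_m$ is a polynomial in $b_2,\dots,b_m$, so the limits hold for $B_m$ too. The bound \eqref{mayer} passes to the limit, and it implies convergence of the virial series as before.

(d) We have $B_2=-b_2=\frac12\int\dd x\,\bbE[1-W(\beta_n,x+\beta_n')]$. Hence $B_{2,n}^{\sL,0}\leq B_{2,n}^{\sN,0}$, and the latter is bounded by (a). We have $B^{\rm ex}>0$ because Brownian paths in $\bbR^3$ intersect \cite[Chapter 9]{MP}. All the integrands vanish for $|x|>1+\max|\beta|+\max|\beta'|$, which allows dominated convergence. It gives
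$$
B_{2,\infty}^\sL=B^{\rm ex}+\frac12\int\dd x\;\bbP\bigl(\beta\cap(x+\beta')=\emptyset,\ \lk(\beta,x+\beta')\neq0\bigr).
$$
For $x$ in an open set, the two loops stay uniformly close to a Hopf link with positive probability, so the last term is positive. Finally, a hard core $r_n$ is inactive for large $n$ when the Brownian loops are disjoint. This gives the last claim.
\end{proof}

\subsection{Contacts and linking}

It remains to prove Proposition \ref{proplink}. We find many places where exchanging two consecutive bonds in each polygon affects the linking number, and we then randomize these exchanges.

Fix points $y_0,y_1,y_2\in\bbR^3$. A time $t$ is {\it good} for $\gamma$ if there is an even integer $i\leq n-2$ with $1\leq i-nt\leq3$ and
\begin{equation}
\label{good}
\bigl|\sqrt n\,\bigl(\gamma(\tfrac{i+l}n)-\gamma(t)\bigr)-y_l\bigr|\leq\tfrac1{10},\qquad l=0,1,2.
\end{equation}
Let $\Gamma_n$ be the compact set of points visited at good times. A set is {\it $(N,\delta)$-rich} if it contains $N$ points at mutual distances at least $\delta$.

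\begin{lemma}
\label{lemthin}
For all $m$ and $\varepsilon>0$ there is $N=N(m,\varepsilon)$ with the following property. For each $\delta>0$ and all large $n$, uniformly in the compact set $K\subset\bbR^3$,
$$
\bbP\bigl(\gamma\cap K\text{ is $(N,\delta)$-rich, and }\Gamma_n\cap K\text{ is not $(m,\delta/3)$-rich}\bigr)\leq\varepsilon.
$$
\end{lemma}

\begin{proof}
Consider the times $t\leq1-n^{-1/4}$ such that $\gamma(t)\in K$ and $|\gamma(t)-x|\leq n^{1/4}$. Let $\tau_1$ be the first of them. Let $\tau_{k+1}$ be the first of them with $t\geq\tau_k+5/n$ for which $\gamma(t)$ is at distance at least $\delta/3$ from $\gamma(\tau_1),\dots,\gamma(\tau_k)$. These are stopping times, possibly infinite.

With probability tending to 1, we have $w(n^{-1/4})<\delta/3$ and $\max|\beta|\leq n^{1/4}$. On this event, every point of $\gamma\cap K$ is at distance less than $\delta/3$ from $x$ or from some $\gamma(\tau_k)$. If $\gamma\cap K$ is $(N,\delta)$-rich, it follows that $\tau_{N-1}<\infty$.

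Condition on the path up to a finite time $\tau_k$, and choose an even $i$ with $u=i-n\tau_k\in[1,3]$. The three rescaled increments in \eqref{good} are jointly Gaussian, with means of norm at most 5. Their covariance differs by $O(n^{-3/4})$ from that of Brownian motion at times $u,u+1,u+2$. For large $n$, the time $\tau_k$ is thus good with conditional probability at least $q>0$, where $q$ depends only on $y_0,y_1,y_2$. Whether it is good is decided by time $\tau_k+5/n$.

The probability that $\tau_{N-1}<\infty$ and fewer than $m$ of $\tau_1,\dots,\tau_{N-1}$ are good is therefore at most the probability that a binomial variable with parameters $N-1$ and $q$ is less than $m$. This is below $\varepsilon/2$ for large $N$.
\end{proof}

The next lemma is a qualitative case of the polynomial Littlewood--Offord inequalities of \cite{CTV,RV}. We include a short proof.

\begin{lemma}
\label{lemLO}
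Let $\sigma_i,\sigma_j'$ be finitely many independent variables, uniform on $\{0,1\}$, and let
$$
f=c+\sum_ic_i\sigma_i+\sum_jc_j'\sigma_j'+\sum_{i,j}c_{ij}\sigma_i\sigma_j'
$$
have real coefficients. If $c_{ii}\neq0$ for $16^k$ indices $i$, then $\bbP(f=0)\leq4/\sqrt k$.
\end{lemma}

\begin{proof}
We use the bound of Erd\H os \cite{Erd}: an affine function of such variables, in which at least $k$ of them have nonzero coefficients, vanishes with probability at most $1/\sqrt k$. By Ramsey's theorem, we can select $2k$ of the given indices so that the $c_{ij}$ with $i<j$ are all zero or all nonzero. Call them $1,\dots,2k$ and condition on all other variables. Let $\lambda_i(\sigma')$ be the coefficient of $\sigma_i$ in $f$.

In the first case, $\lambda_i$ depends only on $\sigma_1',\dots,\sigma_i'$, and it is nonzero with probability at least $\frac12$ given $\sigma_1',\dots,\sigma_{i-1}'$. The number of nonzero $\lambda_i$ then dominates a binomial variable with parameters $2k$ and $\frac12$. In the second case, each of $\lambda_1,\dots,\lambda_k$ vanishes with probability at most $1/\sqrt k$. By Chebyshev's or Markov's inequality, in both cases at least $k/2$ of the $\lambda_i$ are nonzero, except with probability $2/\sqrt k$. For such $\sigma'$, the conditional probability that $f=0$ is at most $\sqrt{2/k}$.
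\end{proof}

\begin{proof}[Proof of Proposition \ref{proplink}]
We start by showing that $\gamma\cap\gamma'$ is almost surely empty or infinite. Points are polar for Brownian motion in $\bbR^3$, and so is the set of irregular points of a compact set \cite[Chapter 8]{MP}. A Brownian motion that starts outside a compact set and hits it therefore does so at a regular point. It then returns to the set immediately, at infinitely many distinct points. We apply this to $\gamma'$ and the set $\gamma$. This is allowed because $x'\notin\gamma$ almost surely, and the bridge is absolutely continuous with respect to Brownian motion on $[0,t]$ for every $t<1$.

We define $\Gamma_n$ for $\gamma$, and $\Gamma_n'$ for $\gamma'$, with the respective triples
$$
(1,1,0),\ (1,-1,0),\ (-1,-1,0)\qquad\text{and}\qquad(0,0,1),\ (0,0,-1),\ (2,0,-1).
$$
Each triple is completed to a square by the vertex $y_0-y_1+y_2$. The boundaries of the two squares are at distance 1 and have linking number $\pm1$.

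Fix $k$ and $\varepsilon$. Let $m=16^k$, $N_1=N(m,\varepsilon)$ and $N_2=N(N_1,\varepsilon)$, where the function $N$ serves for both triples. Choose $\delta$ so that the probability that $\gamma\cap\gamma'$ is nonempty but not $(N_2,\delta)$-rich is at most $\varepsilon$. We apply Lemma \ref{lemthin} twice: to $\gamma'$ with $K=\gamma$, conditionally on $\gamma$, and to $\gamma$ with $K=\Gamma_n'$, conditionally on $\gamma'$. For large $n$ we obtain
\begin{equation}
\label{rich}
\bbP\bigl(\gamma\cap\gamma'\neq\emptyset,\text{ and }\Gamma_n\cap\Gamma_n'\text{ is not $(m,\delta/9)$-rich}\bigr)\leq3\varepsilon.
\end{equation}

Let $v_i=\gamma(i/n)$. For even $i\leq n-2$, let $\Pi_i$ be the closed polygon with vertices $v_i$, $v_{i+1}$, $v_{i+2}$, $v_i-v_{i+1}+v_{i+2}$. Define $\Pi_j'$ in the same way from $\gamma'$. Almost surely, $\gamma_n$ and all the $\Pi_i$ are disjoint from $\gamma_n'$ and all the $\Pi_j'$. A point $y\in\Gamma_n\cap\Gamma_n'$ provides indices $i,j$ such that $\sqrt n(\Pi_i-y)$ and $\sqrt n(\Pi_j'-y)$ are uniformly within $\frac3{10}$ of the boundaries of the two squares. Hence $\lk(\Pi_i,\Pi_j')=\pm1$. The vertices $\gamma(i/n)$ and $\gamma'(j/n)$ are within $2/\sqrt n$ of $y$. For large $n$, points $y$ at distance at least $\delta/9$ therefore provide different $i$ and different $j$.

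Let $E$ be the event that there are $m$ pairs $(i,j)$, with distinct $i$'s and distinct $j$'s, such that $\lk(\Pi_i,\Pi_j')\neq0$. By \eqref{rich}, the probability that $\gamma\cap\gamma'\neq\emptyset$ and $E$ fails is at most $3\varepsilon$.

Now let $\sigma_i,\sigma_j'$ be independent uniform bits. We exchange the two bonds between $v_i$ and $v_{i+2}$ when $\sigma_i=1$, and we do likewise in $\gamma_n'$. The bonds of a Gaussian polygon are exchangeable, so the law of the pair of polygons is preserved. The event $E$ is unchanged, since an exchange only reverses the orientation of a parallelogram. The new linking number is
$$
\lk\Bigl(\gamma_n-\sum_i\sigma_i\Pi_i,\ \gamma_n'-\sum_j\sigma_j'\Pi_j'\Bigr).
$$
By bilinearity this is a polynomial as in Lemma \ref{lemLO}, with $c_{ij}=\lk(\Pi_i,\Pi_j')$. On $E$, the hypothesis of that lemma holds after relabeling. Thus $\bbP(E,\ \lk(\gamma_n,\gamma_n')=0)\leq4/\sqrt k$. The upper limit of the probability in the proposition is at most $3\varepsilon+4/\sqrt k$, where $\varepsilon$ and $k$ are arbitrary.
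\end{proof}

\end{document}
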